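\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\git}{/\!\!/}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Deformations of Killing spinors with $4$-fluxes]
{Deformations of Killing spinors with $4$-fluxes are obstructed only by symmetries}
\author{Claude}
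\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53D18, 83E50}

\begin{abstract}
We consider the Killing equation of eleven-dimensional supergravity on a warped product of $\mathrm{AdS}_4$ with a compact $7$-manifold carrying a closed $4$-flux. For an arbitrary solution with two Killing spinors, we prove that a marginal deformation is tangent to a family of exact solutions if and only if the moment map of the symmetry algebra vanishes on it. In particular, there are no obstructions in the absence of flavour symmetries. This had been predicted by superconformal field theory. The proof rests on a Hodge theory which is valid for any flux. As applications, we obtain families of solutions with non-zero internal flux of complex dimension $20$ on $S^7$ and of complex dimension at least $19$ on the Aloff-Wallach space $N(1,1)$.
\end{abstract}
\maketitle
\tableofcontents

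\section{Introduction}\noindent
A compactification of eleven-dimensional supergravity to anti-de Sitter space is specified by a compact Riemannian spin manifold $(M^7,g)$, a function $w$, a constant $m$ and a closed $4$-form $F$. The space-time metric is $e^{2w}(g_{\mathrm{AdS}_4}+g)$ and the total flux is $m\,\vol_4+F$. Supersymmetries are complex spinor fields $\chi$ on $M^7$ solving the Killing equation (see \cite{GMPS})
\begin{gather*}
\nabla^g_X\chi+\frac{im}{4}e^{-3w}X\cdot\chi-\frac14e^{-3w}(X\hk F)\cdot\chi-X\cdot\chi^c=0,\\
\Big(\frac12dw-\frac{im}{6}e^{-3w}+\frac1{12}e^{-3w}F\Big)\cdot\chi+\chi^c=0 .
\end{gather*}
By a \emph{vacuum} we mean such data together with two independent Killing spinors, that is, an $\mathcal N=2$ solution. A vacuum satisfies all field equations of the theory. The basic examples are the Sasaki-Einstein manifolds, for which $F=0$.

Agricola and Friedrich constructed Killing spinors with $4$-fluxes on $3$-Sasakian manifolds, on nearly parallel $\mathrm G_2$-manifolds and on an Aloff-Wallach space (see \cite{AF}). They fix the metric and the spinor, so that their equation becomes algebraic, and they do not impose the Bianchi identity or the field equations. For a vacuum the metric has to react to the flux, and one faces an overdetermined non-linear system. The known solutions with $F\neq0$ rely on symmetries, through a reduction to ordinary differential equations (see \cite{CPW}, \cite{GMPS}) or through a duality which needs a $3$-torus preserving the spinors (see \cite{LM}, \cite{GLMW}).

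Many more solutions are expected. According to Kol \cite{Kol} and to Green, Komargodski, Seiberg, Tachikawa and Wecht \cite{GKSTW}, the exactly marginal deformations of the dual field theory form a quotient $W\git G^\C$, where $W$ is the space of marginal couplings and $G$ is the flavour group. For $S^7$ this quotient has complex dimension $20$. Moduli of four-dimensional supergravities with finitely many fields were studied in \cite{dA}. In ten and eleven dimensions, Ashmore, Petrini and Waldram wrote the Killing equation as a moment map equation in generalised geometry (see \cite{AW}, \cite{APW}). This gave a formal argument that symmetries are the only source of obstructions, first for $\mathrm{AdS}_5$ (see \cite{AGGPW}, \cite{APTW}) and then for Sasaki-Einstein $7$-manifolds, where Ashmore solved the equations to first order (see \cite{Ash}). The argument treats an infinite-dimensional quotient like a finite-dimensional one. It is not an existence proof: an algebraic constraint makes the cokernel of the linearised equation infinite-dimensional, the metric on the space of structures is indefinite, and convergence is not addressed.

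In this article we prove the predicted existence theorem at \emph{every} vacuum. The flux need not be small, $m$ may vanish, and no Sasaki-Einstein metric is involved. We show that the marginal deformations modulo gauge form a finite-dimensional unitary representation $W$ of the symmetry algebra $\g$. If $\mu:W\to\g^*$ is its quadratic moment map, then
\[
\zeta\in W\ \text{ is tangent to a family of vacua}\quad\Longleftrightarrow\quad\mu(\zeta)=0 .
\]
As in the works just cited, the generalised Reeb vector is kept fixed along the family. If $b_1(M)=b_3(M)=0$, the vacua we construct are parametrised up to isomorphism by a neighbourhood of the origin in $W\git G^\C$. The precise statement is Theorem \ref{main}. For $\g=0$ it is an analogue, for flux vacua, of the Bogomolov-Tian-Todorov theorem.

The method is as follows. Section 2 recalls the description of vacua from \cite{APW}. In Section 3 we show that the failure of a structure to be a vacuum obeys identities of Bianchi type. In Section 4 we derive K\"ahler identities and a vanishing theorem of Nakano type from the moment maps, and we solve the linearised equation with their help. This is the main new step. Complexes of Dolbeault type appeared earlier for flux backgrounds over Minkowski space (see \cite{ASTW}). In Section 5 we combine Kuranishi's method with a finite-dimensional moment map, as one does for K\"ahler metrics of constant scalar curvature (see \cite{Sz}). Section 6 returns to the manifolds of \cite{AF}.

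\section{Killing Spinors with $4$-Fluxes as $\SU(6)$-Structures}\noindent
Let $M$ be a compact connected spin manifold of dimension seven. We use the generalised tangent bundle $E\to M$ (see \cite{CSW}, \cite{AW}), with the normalisations of \cite[Section 2]{Ash}. It has rank $56$ and structure group $\mathrm E_{7(7)}\times\R^+$. Locally its sections are sums
\[
V=v+\omega+\sigma+\tau\ \in\ TM\oplus\Lambda^2T^*M\oplus\Lambda^5T^*M\oplus(T^*M\otimes\Lambda^7T^*M),
\]
and the transition maps are given by closed $3$- and $6$-forms. An \emph{automorphism} of $E$ is a bundle map which is locally composed of an orientation preserving diffeomorphism and the action of such closed forms. The projection to $v$ embeds $T^*M$ into $E^*$. There is a symplectic form $s$ on $E$ with values in $7$-forms, equal up to a constant factor to
\[
\tau'(v)-\tau(v')+\sigma\wedge\omega'-\sigma'\wedge\omega .
\]
The generalised Lie derivative is
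\[
L_VV'=[v,v']+(\mathcal L_v\omega'-v'\hk d\omega)+(\mathcal L_v\sigma'-v'\hk d\sigma-\omega'\wedge d\omega)+\tau'',
\]
where $\tau''(x)=(\mathcal L_v\tau')(x)-(x\hk\sigma')\wedge d\omega-(x\hk\omega')\wedge d\sigma$. Let $\tr$ be the invariant bilinear form of $\fe_7$. We need three standard facts (see \cite{CSW}).

\begin{itemize}
\item[(E1)] $L_V$ acts as a derivation on all associated bundles and preserves the invariant tensors. On functions and on $7$-forms it equals $\mathcal L_v$. Moreover, $[L_U,L_V]=L_{L_UV}$.
\item[(E2)] Every reduction of the structure group admits a compatible generalised connection $D$, and $L_V=D_V-D\times V-T(V)$. Here $\times:E^*\otimes E\to\fe_7\oplus\R$ is equivariant, and $\tr(A\,(p\times V))=\ell\,p(AV)$ for $A\in\fe_7$, with a constant $\ell\neq0$. The torsion $T$ lies in the representation $\mathbf{56}\oplus\mathbf{912}$.
\item[(E3)] If $p\in E$ corresponds under $s$ to a cotangent vector, then $s(Ap,p)=0$ for all $A\in\fe_7$.
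\end{itemize}

We call a section $V$ \emph{trivial} if $L_V=0$. This means that $v=0$, $d\omega=0$ and $d\sigma=0$.

\begin{prop}\label{basic}
\begin{enumerate}
\item If $\int s(V,U)=0$ for all trivial sections $V$, then $U$ is trivial.
\item The expression $\int s(L_{V_1}V_2,V_3)$ is symmetric in $V_2,V_3$, and its cyclic sum vanishes.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), take $V$ with support in a chart, equal first to an arbitrary $\tau$ and then to an exact $2$- or $5$-form. The symmetry in (2) follows from $\int L_{V_1}(s(V_2,V_3))=0$. By the formulas above, $s(V,L_VV)$ is locally a constant multiple of
\[
d\big(v\hk\tau(v)+(v\hk\omega)\wedge\sigma-(v\hk\sigma)\wedge\omega+\tfrac13\omega^3\big).
\]
Polarise this identity and apply a partition of unity to one of the three arguments.
\end{proof}

An $\SU(6)$-structure consists of a section $K$ of $E$ and three sections $j_1,j_2,j_3$ of the bundle with fibre $\fe_7$, having the following normal form (see \cite{AW}). Under the maximal compact subgroup we have $E=\Lambda^2\C^8$, with a complex structure $I$. The splitting $\C^8=\C^2\oplus\C^6$ gives
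\begin{gather*}
E=E_0\oplus E_1\oplus E_2=\Lambda^2\C^2\oplus(\C^2\otimes\C^6)\oplus\Lambda^2\C^6,\\
\fe_7=\big[\su(2)\oplus\mathfrak u(1)\oplus\su(6)\oplus\fa_1\big]\oplus\big[\fa_2\oplus\fa_3\big],\\
\fa_1^\C=(\bar\C^2\otimes\C^6)\oplus(\C^2\otimes\bar\C^6),\qquad
\fa_2^\C=\Lambda^2\C^6\oplus\Lambda^4\C^6,\qquad
\fa_3^\C=\C^2\otimes\Lambda^3\C^6 .
\end{gather*}
The first bracket is $\su(8)$. It commutes with $I$, and $\tr$ is negative on it. The second is a real form of $\Lambda^4\C^8$. It anticommutes with $I$, and $\tr$ is positive on it. We use the same letters for the associated bundles.

The sections $K$ and $\hat K=IK$ span $E_0$, and $\vol=s(K,\hat K)$ is a positive $7$-form. The formula $(U,V)\,\vol=s(U,IV)$ defines a positive metric on $E$. The $j_\alpha$ span $\su(2)$, with $[j_\alpha,j_\beta]=2\epsilon_{\alpha\beta\gamma}j_\gamma$ and $\tr(j_\alpha j_\beta)=-\delta_{\alpha\beta}$. They act on $E_1,\fa_1,\fa_3$ as unit quaternions, $j_1j_2=j_3$, and they annihilate $E_0,E_2,\fa_2$. The map $A\mapsto AK$ sends $\R\oplus\mathfrak u(1)$, $\fa_1$, $\fa_2$ isomorphically onto $E_0,E_1,E_2$ and annihilates the other summands. Writing $k_i$ for components in $E_i$, we have
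\begin{equation}\label{Khat}
AK=k_0+k_1+k_2\quad\Longrightarrow\quad A\hat K=I(k_0+k_1-k_2).
\end{equation}
We give $\fa_3$ the metric $\tr$ and $\fa_1$ the metric $-\tr$. All $L^2$-products $\la\,,\ra$ are taken with respect to $\vol$ and are extended complex bilinearly, so that $\|x\|^2=\la x,\bar x\ra$.

Condition (E3) for $A\in\su(8)$ says that the skew $8\times8$ matrix $p$ is a multiple of a unitary matrix. Hence, for a cotangent vector $p=p_0+p_1+p_2\neq0$,
\begin{equation}\label{rank}
p_0=0\quad\Longrightarrow\quad p_1\in\C^2\otimes\C^6\ \text{ has rank two.}
\end{equation}

An infinitesimal deformation of the structure has the form $\delta j_\alpha=[A,j_\alpha]$, $\delta K=AK$ for a unique section $A$ of $\fe_7\oplus\R$ without component in $\su(6)$. We write $\delta\vol=\varrho(A)\vol$ and put
\[
\theta_\alpha(A)=-\tr(j_\alpha A),\qquad\Theta_\alpha(A)=\int\theta_\alpha(A)\,\vol .
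\]
Let $A_V$ be the deformation produced by $L_V$. By (E2) we have, modulo $\su(6)$,
\begin{equation}\label{AV}
A_V=-D\times V-T(V),\qquad A_{hV}=hA_V-dh\times V .
\end{equation}
Define sections $M_\alpha$ of $E$ by requiring $\Theta_\alpha(A_V)=\int s(V,M_\alpha)$ for all $V$. The triplet $J_\alpha$ of \cite{APW} is $\vol^{1/2}j_\alpha$, and the moment maps of that paper are the functionals $-2\Theta_\alpha(A_V)$.

The underlying $\SU(8)$-structure is equivalent to a metric, a warp factor, and local potentials for the flux and its dual. The reduction to $\SU(6)$ adds two spinor fields. We can now state the published result on which we build.

\begin{thm}[\cite{APW}, \cite{CS}; see also {\cite[(2.18)--(2.20)]{Ash}}]\label{ESE}
The vacua on $M$ correspond to the $\SU(6)$-structures on generalised tangent bundles which satisfy
\begin{equation}\label{eq}
A_K=-2j_3,\qquad L_{\hat K}J_\alpha=0,\qquad M_\alpha=-2\delta_{\alpha3}\hat K .
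\end{equation}
The intrinsic torsion of such a structure is a singlet. In other words, $D$ can be chosen so that $T$ is $\SU(6)$-invariant.
\end{thm}

\section{The Defect of a Structure and its Bianchi Identities}\noindent
We begin with an arbitrary $\SU(6)$-structure and recall the moment map property found in \cite{AW}. Let $\delta,\delta'$ be commuting variations, given by $A,A'$. Then $\delta A'-\delta'A-[A,A']$ commutes with the $j_\beta$, and therefore
\[
\delta(\theta_\alpha(A'))-\delta'(\theta_\alpha(A))=\tr([j_\alpha,A]A').
\]
Thus the exterior derivative of the $1$-form $\Theta_\alpha$ on the space of structures is
\[
\varpi_\alpha(A,A')=\int\Big(\varrho(A)\theta_\alpha(A')-\varrho(A')\theta_\alpha(A)+\tr([j_\alpha,A]A')\Big)\vol .
\]
Taking $\delta'=L_V$ and integrating by parts gives the first of the formulas
\begin{equation}\label{moment}
\delta\big(\Theta_\alpha(A_V)\big)=\varpi_\alpha(A,A_V),\qquad
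\varpi_\alpha(A_U,A_V)=-\Theta_\alpha(A_{L_UV}).
\end{equation}
The second follows from the first, from (E1) and from $\int L_U(\theta_\alpha(A_V)\vol)=0$.

\begin{prop}\label{offshell}
Every $\SU(6)$-structure has the following properties.
\begin{enumerate}
\item Let $h$ be a function and define $p$ by $s(\cdot,p)=dh(\cdot)\,\vol$. Then $hM_\alpha+\ell j_\alpha p$ is trivial. In particular, $M_\alpha$ is trivial.
\item $s(V,M_\alpha)=\theta_\alpha(A_V)\vol$ for all sections $V$ of $E_0\oplus E_2$.
\item There is a section $r$ of $E_1$ such that the $E_1$-component of $M_\alpha$ is $j_\alpha r$ for all $\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{AV} we have $\theta_\alpha(A_{hV})=h\theta_\alpha(A_V)+\ell\,dh(j_\alpha V)$. Consequently,
\[
\int h\,\theta_\alpha(A_V)\vol=\int s(V,hM_\alpha+\ell j_\alpha p).
\]
This gives (2). The left side vanishes for trivial $V$, so (1) follows from Proposition \ref{basic}.

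For (3), note that $\theta_\alpha(A_V)=\ell\,\mathrm{div}_D(j_\alpha V)+\tr(j_\alpha T(V))$, where $\mathrm{div}_DU$ is the trace of $DU$. The identity $\int L_U\vol=0$ expresses $\int(\mathrm{div}_DU)\vol$ by the $\R$-component of $T(U)$. Hence the triple $(M_\alpha)\in\R^3\otimes E$ is a linear $\SU(2)$-equivariant function of $T$. Under $\SU(2)$ and its centraliser,
\[
\mathbf{56}=(\mathbf2,\mathbf{12})+(\mathbf1,\mathbf{32}),\qquad
\mathbf{912}=(\mathbf2,\mathbf{12})+(\mathbf2,\mathbf{220})+(\mathbf3,\mathbf{32})+(\mathbf1,\mathbf{352}).
\]
Spin $3/2$ does not occur. Therefore the component of $(M_\alpha)$ in $\R^3\otimes E_1$ lies in the part of spin $1/2$, which consists of the triples $(j_\alpha r)$.
\end{proof}

From now on $(j,K)$ is a fixed vacuum, and $D$ has invariant torsion. Then $\hat K$ is trivial, and $\theta_\alpha(A_V)=0$ for $V\in\Gamma(E_2)$. The operator $L_K$ acts on the structure by a constant rotation of $j_1,j_2$. It therefore preserves all the subbundles and metrics above. Its symbol is given by the vector part $\xi$ of $K$. A section annihilated by $L_K$ will be called \emph{neutral}.

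For $\varphi\in\Gamma(\fa_3)$ the transformation $e^\varphi$ fixes $K$ and $\hat K$. We define the \emph{defect} of the structure $(e^\varphi j,K)$ as the triple
\[
R_\alpha(\varphi)=M_\alpha(e^\varphi j,K)+2\delta_{\alpha3}\hat K .
\]
If $\varphi$ is neutral, the first two equations in \eqref{eq} remain true. In this case $(e^\varphi j,K)$ is a vacuum if and only if $R(\varphi)=0$. By \eqref{moment}, the linearisation $R'$ of $R$ at zero is given by
\begin{equation}\label{lin}
\int s(V,R'_\alpha\varphi)=\la j_\alpha\varphi,A_V\ra ,
\end{equation}
where only the $\fa_3$-component of $A_V$ enters. Following \cite{AGGPW} and \cite{Ash}, we call a neutral solution of $R'\varphi=0$ a \emph{marginal deformation}.

We say that a triple $(R_\alpha)$ is \emph{closed} if its members are trivial and
\[
R_\alpha=j_\alpha r+U_\alpha,\qquad r\in\Gamma(E_1),\quad U_\alpha\in\Gamma(E_2).
\]
It is \emph{equivariant} if it transforms like $(j_\alpha)$, that is, $L_KR_3=0$ and $L_K(R_1+iR_2)=4i(R_1+iR_2)$.

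For neutral $\varphi$, the triple $R(\varphi)$ is equivariant. By Proposition \ref{offshell} it is also closed, with respect to the structure $(e^\varphi j,K)$. Moreover, $R'\varphi$ is closed with respect to $(j,K)$ for \emph{every} $\varphi\in\Gamma(\fa_3)$. To see this, differentiate parts (1) and (3) of Proposition \ref{offshell}. The $E_0$-component vanishes by \eqref{lin}, because $A_V$ has no $\fa_3$-component for $V\in\Gamma(E_0)$.

For $V\in\Gamma(E_2)$, let $PV$ and $QV$ be the components of $A_V$ in $\fa_3$ and in $\fa_1$. Both operators commute with $L_K$. By Schur's lemma, the torsion does not contribute to them.

\begin{prop}\label{bianchi}
There is a bundle isomorphism $Z:E_1\to\fa_1$ such that every closed triple satisfies
\begin{gather*}
j_1PU_1=j_2PU_2=j_3PU_3,\\
j_1QU_1=j_2QU_2,\qquad j_3QU_3-j_1QU_1=Zr .
\end{gather*}
\end{prop}
\begin{proof}
For $V\in\Gamma(E_1)$, the components of $A_V$ in $\fa_3$ and $\fa_1$ have the form $B_3V$ and $B_1V+tV$. Here $B_1,B_3$ come from $-D\times V$, and $t:E_1\to\fa_1$ is an $\SU(6)$-equivariant bundle map coming from the torsion. The action of $-1\in\SU(2)$ shows that only derivatives in the directions $E_0\oplus E_2$ occur in $B_1$ and $B_3$. These directions are fixed by $\SU(2)$, so $B_1$ and $B_3$ commute with the $j_\alpha$. With $t_\alpha=j_\alpha tj_\alpha$, the equations $A_{R_\alpha}=0$ give
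\[
j_\alpha PU_\alpha=B_3r,\qquad j_\alpha QU_\alpha=B_1r-t_\alpha r\qquad(\text{no summation}).
\]
It remains to show that $t_1=t_2$ and that $Z=t_1-t_3$ is invertible.

We apply the same computation to the trivial sections $-2\delta_{\alpha3}h\hat K+\ell j_\alpha p_1$ of Proposition \ref{offshell}. We have $A_{h\hat K}=-dh\times\hat K$. The $\fa_1$-component of $dh\times\hat K$ is $Yp_1$, where $Y$ is a non-zero multiple of the transpose of the isomorphism $\fa_1\to E_1$, $A\mapsto A\hat K$. The result is
\[
t_1p_1=t_2p_1,\qquad\ell\,(t_1-t_3)p_1=2j_3Yp_1 .
\]
At a given point choose $dh\neq0$ with $dh(\xi)=0$. Since $\hat K$ has no vector part, $p_0=0$. By \eqref{rank}, the $\SU(6)$-orbit of $p_1$ spans $E_1$ over $\R$. All the maps involved are equivariant, so both identities hold on the whole of $E_1$.
\end{proof}

\section{Hodge Theory on a Flux Vacuum}\noindent
Write $E_2^\C=\Lambda\oplus\bar\Lambda$ for the eigenbundles $I=\pm i$. Similarly, let $\fa_1^\pm$ and $\fa_3^\pm$ be the eigenbundles $j_3=\pm i$, and split $P=P_++P_-$ and $Q=Q_++Q_-$ according to the target.

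Up to non-zero constants, the symbols of $P$ and $Q$ on $\Lambda^2\C^6$ are the exterior product with $p_1$ and the contraction with $\bar p_1$. In particular, $Q$ maps $\Gamma(\Lambda)$ into one of the two summands of $\fa_1^\C$ displayed in Section 2, and $\Gamma(\bar\Lambda)$ into the other. These summands are isotropic and invariant under the $j_\alpha$.

For $V\in\Gamma(E_2)$ we denote the $E_2$-component of $L_VK$ by $NV$.

\begin{prop}\label{kaehler}
\begin{enumerate}
\item For $a,a'\in\Gamma(\Lambda)$ we have $\la j_\alpha Pa,Pa'\ra=2\delta_{\alpha3}\la Na,a'\ra$. If $a$ is neutral, then $2Na$ is the $\bar\Lambda$-component of $P^*j_3Pa$.
\item If $a$ is a section of $\Lambda$ or of $\bar\Lambda$ with $L_Ka=iqa$, then
\[
\|P_-a\|^2+\|Q_+a\|^2=\|P_+a\|^2+\|Q_-a\|^2+q\|a\|^2 .
\]
\item If $V\in\Gamma(E_2)$ is neutral, then $\|QV\|\le C\|NV\|$. If in addition $NV=0$, then $L_VK=0$ and $A_V=PV$.
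\end{enumerate}
\end{prop}
\begin{proof}
At a vacuum, \eqref{moment} becomes
\begin{equation}\label{onshell}
\varpi_\alpha(A_U,A_V)=2\delta_{\alpha3}\int s(L_UV,\hat K)=-2\delta_{\alpha3}\int s(V,L_U\hat K).
\end{equation}
Let $U,V\in\Gamma(E_2)$. Then $\theta_\alpha(A_U)=\theta_\alpha(A_V)=0$. By \eqref{Khat}, the $E_2$-component of $L_U\hat K$ is $-INU$. Hence
\begin{equation}\label{PQN}
\la j_\alpha PU,PV\ra-\la j_\alpha QU,QV\ra=2\delta_{\alpha3}\la NU,V\ra .
\end{equation}
In particular, $N$ is skew-adjoint. Proposition \ref{basic}(2), applied to $K,U,V$, gives
\[
\la IL_KU,V\ra+\la INU,V\ra+\la INV,U\ra=0 .
\]
Thus $IN+NI=-IL_K$. This says that the part of $N$ which commutes with $I$ is $-\frac12L_K$.

Now take $(U,V)=(a,a')$ in \eqref{PQN}. The $Q$-term vanishes by isotropy, and $Na\in\Gamma(\bar\Lambda)$ for neutral $a$. This proves (1). For $(U,V)=(a,\bar a)$ and $\alpha=3$ we obtain
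\[
i\big(\|P_+a\|^2-\|P_-a\|^2-\|Q_+a\|^2+\|Q_-a\|^2\big)=-iq\|a\|^2,
\]
which is (2).

Finally, let $V$ be neutral and put $U=L_VK=k_0+k_1+k_2$. Then $L_U=[L_V,L_K]=-L_{L_KV}=0$. From \eqref{onshell} and \eqref{Khat} we get
\[
0=\int s(U,L_V\hat K)=\|k_0\|^2+\|k_1\|^2-\|k_2\|^2 .
\]
Since $k_1=(QV)K$ and $k_2=NV$, statement (3) follows.
\end{proof}

Put $j_\pm=\frac12(j_1\mp ij_2)$. The map $j_+$ annihilates $\fa_3^+$ and is an isometry from $\fa_3^-$ to $\fa_3^+$. Its adjoint is $-j_-$. We introduce four operators with values in $\fa_3^+$,
\[
D_1=P_+|_\Lambda,\qquad D_2=P_+|_{\bar\Lambda},\qquad D_3=j_+P_-|_\Lambda,\qquad D_4=j_+P_-|_{\bar\Lambda}.
\]
We write real sections of $\fa_3$ as $\varphi=\psi+\bar\psi$ with $\psi\in\Gamma(\fa_3^+)$. The $E_2$-components of a triple are encoded by $a_0,a\in\Gamma(\Lambda)$ and $b\in\Gamma(\bar\Lambda)$, where
\[
U_3=a_0+\bar a_0,\qquad\tfrac12(U_1+iU_2)=a+b .
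\]
For a closed triple, Proposition \ref{bianchi} gives $P(a+b)=-j_-j_3PU_3$ and $Q(a+b)=-j_-j_1QU_1$. Therefore
\begin{equation}\label{B}
D_3a+D_4b=i\,(D_1a_0+D_2\bar a_0),\qquad Q_+a=0,\qquad Q_+b=0 .
\end{equation}
By \eqref{lin}, the triple $R'\varphi$ has $U_\alpha=IP^*j_\alpha\varphi$. In our notation this reads
\begin{equation}\label{R'}
a_0=\overline{D_2^*\psi}-D_1^*\psi,\qquad a=-iD_3^*\psi,\qquad b=iD_4^*\psi .
\end{equation}
In the rest of this section, $P_\pm^*$, $Q_\pm^*$ and $Q^*$ are the adjoints of the restrictions to $\Lambda$.

\begin{prop}\label{laplace}
We have $D_4^*D_1=0$, $D_3^*D_2=0$ and $Q_\mp P_\pm^*=0$. Moreover,
\begin{align*}
\Delta&:=D_1D_1^*+D_4D_4^*=D_2D_2^*+D_3D_3^*&&\text{on sections of }\fa_3^+,\\
\Box&:=P_+^*P_++Q_-^*Q_-=P_-^*P_-+Q_+^*Q_+&&\text{on neutral sections of }\Lambda .
\end{align*}
On neutral sections, $\Delta$ and $\Box$ are restrictions of self-adjoint elliptic operators commuting with $L_K$.
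\end{prop}
\begin{proof}
The first two relations are Proposition \ref{kaehler}(1) for $\alpha=1,2$ and its complex conjugate. Next we insert \eqref{R'} into \eqref{B}, with $\psi$ arbitrary. The part of the first equation which is complex linear in $\psi$ is the formula for $\Delta$. The second equation gives $Q_+P_-^*=0$, and the conjugate of the third gives $Q_-P_+^*=0$. The formula for $\Box$ is Proposition \ref{kaehler}(2) with $q=0$.

Let $p\neq0$ be a cotangent vector with $p(\xi)=0$. By \eqref{rank}, the symbols of $D_1$ and $D_4$ at $p$ have rank $10$. Their images are orthogonal, so they span $\fa_3^+$, which has rank $20$. In the same way the symbols of $P_+^*$ and $Q_-^*$ have ranks $10$ and $5$, and their images span $\Lambda$. Hence $\Delta-L_K^2$ and $P_+^*P_++Q_-^*Q_--L_K^2$ are elliptic.
\end{proof}

Thus, on neutral sections, $\Delta$ and $\Box$ have discrete spectrum and finite-dimensional smooth eigenspaces, and their powers define the Sobolev norms. We denote the Green operators by $\Delta^{-1}$ and $\Box^{-1}$. The relations of Proposition \ref{laplace} imply
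\begin{equation}\label{inter}
D_1\Box a=\Delta D_1a,\qquad D_2\overline{\Box a}=\Delta D_2\bar a
\end{equation}
for neutral $a$. The two spaces of harmonic sections are
\[
W=\{\psi+\bar\psi:\ L_K\psi=0,\ \Delta\psi=0\},\qquad
\mathcal H=\{a+\bar a:\ L_Ka=0,\ \Box a=0\}.
\]
They are finite-dimensional complex vector spaces, with complex structures $j_3$ and $I$.

\begin{prop}\label{W}
\begin{enumerate}
\item $\varphi\in W$ if and only if both $\varphi$ and $j_3\varphi$ are marginal deformations. In this case $\la\varphi,A_V\ra=0$ for all $V\in\Gamma(E)$.
\item Every marginal deformation is uniquely the sum of an element of $W$ and a gauge deformation $A_V$ with $L_VK=0$.
\item Every $V\in\mathcal H$ is a symmetry of the vacuum, that is, $A_V=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $Z$ is injective, a closed triple vanishes if its $E_2$-components do. Hence (1) follows from \eqref{R'}, and from \eqref{lin} applied to $j_3\varphi$.

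Let $\varphi=\psi+\bar\psi$ be marginal and orthogonal to $W$. By Proposition \ref{laplace} and \eqref{inter}, the expressions \eqref{R'} vanish for $\psi'=\Delta^{-1}\psi$ as well. Put $a=D_1^*\psi'=\overline{D_2^*\psi'}$. Then $D_1a=D_2\bar a=\psi$, so $Pa=\varphi$. Since $P^*j_3\varphi=0$, Proposition \ref{kaehler}(1) gives $Na=0$. By Proposition \ref{kaehler}(3), the section $V=\frac12(a+\bar a)$ satisfies $L_VK=0$ and $A_V=\varphi$. This proves (2), uniqueness being a consequence of (1).

If $\Box a=0$, then $Pa=0$, and the same two steps give (3).
\end{proof}

The next operator is not elliptic. Nevertheless it has a spectral gap, which is an effect of the negative cosmological constant.

\begin{prop}\label{gap}
On neutral sections of $\Lambda$, the operator $S=P_+^*P_++P_-^*P_-$ commutes with $\Box$. On the orthogonal complement of $\ker\Box$ it is bounded below by a positive constant.
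\end{prop}
\begin{proof}
Each of the two summands commutes with $\Box$ by Proposition \ref{laplace}. Let $\Box a=\lambda a$ with $\lambda>0$. By \eqref{inter}, $P_+a$ and $\overline{P_-a}$ lie in the $\lambda$-eigenspace of $\Delta$. Using parts (3) and (1) of Proposition \ref{kaehler}, we obtain
\[
\|Qa\|^2\le C\|Na\|^2\le C'\|Pa\|^2_{H^1}\le C''(1+\lambda)\|Pa\|^2 .
\]
Since $2\Box=S+Q^*Q$, it follows that $2\lambda\|a\|^2\le(1+C''(1+\lambda))\la Sa,\bar a\ra$. The positive eigenvalues $\lambda$ are bounded away from zero, and the claim follows.
\end{proof}

We extend $S^{-1}$ by zero on $\ker\Box$. We can now solve the linearised equation.

\begin{thm}\label{solve}
There is a linear map $\mathcal P$ from equivariant triples to neutral sections of $\fa_3$, bounded from $H^k$ to $H^{k+1}$ for every $k\ge1$, such that every smooth closed equivariant triple satisfies
\[
R=R'\mathcal PR+(0,0,U)\qquad\text{for some }U\in\mathcal H .
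\]
The map $\mathcal P$ commutes with the automorphisms of the vacuum, and $R'\mathcal PR'=R'$ on neutral sections.
\end{thm}
\begin{proof}
Let $R$ be smooth, closed and equivariant. Subtracting $R'\varphi$, for a smooth neutral $\varphi$, preserves these properties.

\emph{Step 1: removing $U_1$ and $U_2$.} By \eqref{B} we may define a neutral section $x$ in two ways,
\[
x=D_3a-iD_2\bar a_0=iD_1a_0-D_4b .
\]
It is orthogonal to $\ker\Delta$, so $x=\Delta\Delta^{-1}x$. Insert the two formulas for $\Delta$. The images of $D_2,D_3$ are orthogonal, and so are those of $D_1,D_4$. Hence
\[
D_3D_3^*\Delta^{-1}x=D_3a,\qquad D_4D_4^*\Delta^{-1}x=-D_4b .
\]
Put $\psi_1=i\Delta^{-1}x$ and $\varphi_1=\psi_1+\bar\psi_1$, and replace $R$ by $R-R'\varphi_1$. By \eqref{R'}, the new triple has $D_3a=D_4b=0$, that is, $P_-a=P_-b=0$. It also has $Q_+a=Q_+b=0$ by \eqref{B}. Proposition \ref{kaehler}(2), with $q=4$, now gives $a=b=0$.

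\emph{Step 2: making $U_3$ harmonic.} By \eqref{B}, the section $a_0$ of the new triple lies in the real vector space
\[
\mathcal A=\{a'\in\Gamma(\Lambda):\ L_Ka'=0,\ D_1a'+D_2\bar a'=0\}.
\]
For $a'\in\mathcal A$ consider $\psi=-D_1a'=D_2\bar a'$. By \eqref{R'} and Proposition \ref{laplace}, the triple $R'(\psi+\bar\psi)$ has components $(a_0,a,b)=(Sa',0,0)$. This triple is closed, so $S$ preserves $\mathcal A$. The spectral projections of $\Box$ preserve $\mathcal A$ by \eqref{inter}. On each eigenspace with positive eigenvalue, $S$ is injective, and the eigenspace has finite dimension. Therefore $S^{-1}$ preserves $\mathcal A$; smoothness is preserved by Proposition \ref{gap}.

Put $\psi_2=-D_1S^{-1}a_0$ and subtract $R'\varphi_2$, where $\varphi_2=\psi_2+\bar\psi_2$. The remaining triple has $U_1=U_2=0$ and $U_3=U\in\mathcal H$. As $QU=0$, Proposition \ref{bianchi} gives $r=0$. So it equals $(0,0,U)$.

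\emph{Step 3: the gain of a derivative.} For $\psi_1$ the gain is clear. To treat $\psi_2$, we use
\[
S^{-1}=\tfrac12\Box^{-1}(1+S^{-1}Q^*Q).
\]
After Step 1 we have $j_3QU_3=Zr$. Hence $Qa_0=Z'r$ for a fixed bundle map $Z'$, and
\begin{equation}\label{psi2}
\psi_2=-\tfrac12D_1\Box^{-1}a_0-\tfrac12(D_1S^{-1})\,\Box^{-1}Q^*Z'r .
\end{equation}
The operator $D_1S^{-1}$ is bounded on $L^2$, because $\|D_1S^{-1}a'\|^2\le\la S^{-1}a',\bar a'\ra\le C\|a'\|^2$. It intertwines $\Box$ and $\Delta$, so it is bounded on every $H^k$. Thus \eqref{psi2} gains one derivative.

For an arbitrary equivariant triple, let $U_\alpha$ be the $E_2$-components and let $j_3r$ be the $E_1$-component of $R_3$. Define $\varphi_1$ by the first formula for $x$, and define $\varphi_2$ by applying \eqref{psi2} to $R-R'\varphi_1$. Then $\mathcal PR=\varphi_1+\varphi_2$ is bounded as claimed and is natural under automorphisms.

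Finally, let $R=R'\varphi$. Then $(0,0,U)$ lies in the image of $R'$. Since $A_{IU}=0$, formula \eqref{lin} gives $0=\int s(IU,U)=-\|U\|^2$.
\end{proof}

\section{Deformations of an Arbitrary Vacuum}\noindent
Let $G$ be the group of automorphisms of $E$ which preserve $(j,K)$. An automorphism between two $\SU(8)$-structures is determined by its underlying diffeomorphism, because the potentials fix its form part. That diffeomorphism is an isometry. Hence $G$ is a compact Lie group, and it acts unitarily on $W$. Its Lie algebra contains the \emph{flavour algebra}
\[
\g=\{L_V:\ A_V=0\}.
\]
An infinitesimal automorphism of $E$ fails to be of the form $L_V$ only by the classes of a closed $3$-form and a closed $6$-form. So $\g$ is the whole Lie algebra of $G$ if $b_1(M)=b_3(M)=0$. The moment map $\mu:W\to\g^*$ has components
\[
\mu_V(\zeta)=\tfrac12\la j_3\zeta,L_V\zeta\ra .
\]

\begin{thm}\label{main}
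Let $(j,K)$ be any vacuum on a compact $7$-manifold $M$, and fix $k\ge10$. There is a smooth $G$-equivariant map $\zeta\mapsto\varphi(\zeta)=\zeta+O(|\zeta|^2)$ from a ball around $0\in W$ to the neutral $H^{k+1}$-sections of $\fa_3$ with the following properties.
\begin{enumerate}
\item The structure $(e^{\varphi(\zeta)}j,K)$ is a vacuum if and only if $\mu(\zeta)=0$. In suitable coordinates its metric, warp factor, flux and Killing spinors are smooth.
\item An element $\zeta\in W$ is tangent to a curve of vacua with fixed $K$ if and only if $\mu(\zeta)=0$.
\item Suppose that $b_1(M)=b_3(M)=0$. Then every automorphism of $E$ which carries the vacuum $\zeta$ to the vacuum $\zeta'$ lies in $G$ and maps $\zeta$ to $\zeta'$. Hence the isomorphism classes of these vacua are parametrised by a neighbourhood of the origin in
\[
\mu^{-1}(0)/G\ \cong\ W\git G^\C .
\]
\end{enumerate}
\end{thm}
\begin{proof}
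\emph{The family.} The defect $R$ is a quasilinear operator of first order whose coefficients are analytic in $\varphi$. It defines an analytic map from neutral $H^{k+1}$-sections to equivariant $H^k$-triples. By the inverse function theorem, the equation
\[
\varphi+\mathcal P\big(R(\varphi)-R'\varphi\big)=\zeta
\]
has a unique small solution $\varphi(\zeta)=\zeta+O(|\zeta|^2)$ for small $\zeta\in W$. This solution is analytic and $G$-equivariant. Its Taylor coefficients are determined recursively, and so they are smooth sections. Applying $R'$ and using $R'\zeta=0$ and $R'\mathcal PR'=R'$, we find
\begin{equation}\label{kur}
R'\mathcal P\,R(\varphi(\zeta))=0 .
\end{equation}

\emph{The obstruction.} For $L_V\in\g$ put
\[
\tilde\mu_V(\zeta)=\int s\big(V,R_3(\varphi(\zeta))\big).
\]
This is the difference of the values of $\Theta_3(A_V)$ at the deformed and at the original structure, so it depends only on $L_V$. Clearly $\tilde\mu$ vanishes at vacua. We claim that, near the origin, $\tilde\mu(\zeta)=0$ implies $R(\varphi(\zeta))=0$.

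If not, the origin lies in the closure of the semianalytic set
\[
\{\zeta:\ \tilde\mu(\zeta)=0,\ \|R(\varphi(\zeta))\|^2>0\}.
\]
By the curve selection lemma (see \cite{Lo}), there is an analytic curve $\zeta(t)$ with $\zeta(0)=0$ which lies in this set for $t>0$. Write
\[
R(\varphi(\zeta(t)))=t^nR^{(n)}+O(t^{n+1}),\qquad R^{(n)}\neq0 .
\]
The triple $R^{(n)}$ is smooth and equivariant. The left side is closed with respect to structures which converge to $(j,K)$. Dividing by $t^n$, we see that $R^{(n)}$ is closed with respect to $(j,K)$. Theorem \ref{solve} and \eqref{kur} give $R^{(n)}=(0,0,U)$ with $U\in\mathcal H$. Now $L_{IU}\in\g$ by Proposition \ref{W}, and the coefficient of $t^n$ in $\tilde\mu_{IU}(\zeta(t))=0$ is $-\|U\|^2$. This contradiction proves the claim.

\emph{The normal form.} Pull back $\varpi_3$ by $\zeta\mapsto(e^{\varphi(\zeta)}j,K)$. We obtain a closed $G$-invariant $2$-form, equal to $\la j_3\cdot,\cdot\ra$ at the origin. It is therefore symplectic nearby. By \eqref{moment} and the equivariance of $\varphi$, the map $\tilde\mu$ is a moment map for the action of $\g$, and $\tilde\mu(0)=0$. The equivariant Darboux theorem provides a $G$-equivariant change of the parameter $\zeta$, tangent to the identity, after which the form is constant. Then $\tilde\mu$ and $\mu$ have the same differential and the same value at the origin. So they coincide, which proves the first assertion of (1).

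The resulting fields are of class $C^6$ and satisfy the field equations (see \cite[Section 2.4]{GMPS}). In harmonic coordinates for the seven-dimensional Einstein frame, these equations and $dF=0$ form an elliptic system. Hence the fields are smooth (see \cite{DK}), and then so are the Killing spinors.

\emph{Proof of (2).} If $\mu(\zeta)=0$, take the curve $\varphi(t\zeta)$. Conversely, consider a curve of vacua with fixed $K$ and initial velocity $\zeta$, and let $L_V\in\g$. Along this curve, $\Theta_3(A_V)=-2\int s(V,\hat K)$ is constant, and $A_V=tL_V\zeta+O(t^2)$. By \eqref{moment}, the second derivative of $\Theta_3(A_V)$ at $t=0$ is $2\mu_V(\zeta)$.

\emph{Proof of (3).} Suppose that $\zeta_n,\zeta_n'\to0$ and that automorphisms $\Phi_n\notin G$ carry the structure $\zeta_n$ to the structure $\zeta_n'$. The underlying diffeomorphisms are isometries between metrics which converge in $C^7$. So a subsequence of the $\Phi_n$ converges to an element of $G$. After composing with elements of $G$, we may assume that the diffeomorphisms have the form $\exp X_n$. Here $X_n\to0$ in $C^5$, and $X_n$ is $L^2$-orthogonal to the Killing fields of $G$. Put
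\[
\varepsilon_n=\|X_n\|_{C^1}+|\zeta_n'-\zeta_n|>0 .
\]
The transformation law of the Christoffel symbols expresses the second derivatives of an isometry by its first derivatives. It gives $\|X_n\|_{C^5}\le C\varepsilon_n$. Along a subsequence, $X_n/\varepsilon_n\to X$ in $C^4$ and $(\zeta_n'-\zeta_n)/\varepsilon_n\to\zeta$, where $\|X\|_{C^1}+|\zeta|=1$.

The form part of $\Phi_n$ is determined by the diffeomorphism and the potentials. Hence $(\Phi_n-\mathrm{id})/\varepsilon_n$ converges to an infinitesimal automorphism with vector part $X$. Since $b_3=b_6=0$, it has the form $L_V$, and $A_V=\pm\zeta$. Proposition \ref{W}(1) gives $\zeta=0$. Thus $L_V\in\g$, and $X=0$ by orthogonality. This is a contradiction.

So, on a small enough ball, every isomorphism lies in $G$. It maps $\zeta$ to $\zeta'$ because $\varphi$ is equivariant and injective. The last identification is the Kempf-Ness theorem (see \cite{MFK}).
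\end{proof}

\begin{cor}\label{BTT}
If the flavour algebra of a vacuum acts trivially on $W$, in particular if $\g=0$, then every element of $W$ is tangent to a curve of vacua. These vacua form a smooth family over a ball in the complex vector space $W$.
\end{cor}

\begin{cor}\label{torus}
At any vacuum, an element $\zeta\in W$ which is fixed by a maximal torus of $G$ is tangent to a curve of vacua.
\end{cor}
\begin{proof}
The value at $\zeta$ of the moment map of $G$ is fixed by the torus and vanishes on its Lie algebra. Hence it is zero.
\end{proof}

\begin{NB}
Theorem \ref{main} is local in the coupling $\zeta$, but the vacuum at which it is applied is arbitrary. It covers the solutions of \cite{CPW} and \cite{GMPS}, those of \cite{LM} at any finite value of the parameter, and the wrapped five-brane solutions with $m=0$. We have deformed only in the marginal directions, which keep $K$ fixed. Field theory predicts that there are no other supersymmetric deformations; that statement is not proved here.
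\end{NB}

\section{Solutions on Sasaki-Einstein and $3$-Sasakian Manifolds}\noindent
Let $M$ be a compact simply connected Sasaki-Einstein $7$-manifold, regarded as a vacuum with $F=0$. Then $\xi$ is the Reeb field, and $G$ is the group of Sasakian automorphisms which preserve the holomorphic volume form of the cone. Let $W_0$ be the space of holomorphic functions $f$ on the cone with $\xi(f)=4if$.

Ashmore attaches a marginal deformation $\varphi_f$ to every $f\in W_0$ (see \cite[Section 3.1]{Ash}). It is the real part of an eigenvector of $j_3$ which depends complex linearly and equivariantly on $f$. For $f\neq0$, it switches on a non-zero flux $F$ at first order. Since $j_3\varphi_f=\pm\varphi_{if}$, Proposition \ref{W}(1) shows that $\varphi_f\in W$. Thus $W_0$, or its conjugate, is a subrepresentation of $W$. By the Kempf-Ness theorem, every closed $G^\C$-orbit in $W_0$ contains a zero of $\mu$. Theorem \ref{main} gives the following result.

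\begin{thm}\label{SE}
Every non-zero closed $G^\C$-orbit in $W_0$ contains a function $f$ such that, for all small $t\in\C\setminus\{0\}$, the first-order solution $\varphi_{tf}$ extends to a vacuum with $F\neq0$. If $b_3(M)=0$, a neighbourhood of the origin in $W_0\git G^\C$ parametrises pairwise non-isomorphic vacua, and the automorphism group of each of them is the stabiliser in $G$ of the corresponding function.
\end{thm}

For the sphere, $G=\SU(4)$ and $W_0$ is the $35$-dimensional space of quartic forms on $\C^4$. A quartic which defines a smooth surface has a closed orbit and a finite stabiliser (see \cite{MFK}).

\begin{cor}
The sphere $S^7$ carries a family of pairwise non-isomorphic vacua with $F\neq0$ of complex dimension $20$. Every smooth quartic surface in $\mathbb{CP}^3$ gives rise to members of this family, and these have a finite automorphism group.
\end{cor}

This is the family predicted in \cite{Kol}. The solution of Lunin and Maldacena corresponds to the single quartic $z_1z_2z_3z_4$.

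A compact $3$-Sasakian $7$-manifold has $b_1=b_3=0$ (see \cite{BG}). For the $3$-Sasakian metric of the Aloff-Wallach space $N(1,1)$, the cone is the minimal nilpotent orbit of $\SL(3,\C)$. Here $\g=\su(3)$, and $W_0$ is the irreducible representation of dimension $27$.

\begin{cor}
The space $N(1,1)$ carries a family of pairwise non-isomorphic vacua with $F\neq0$ of complex dimension at least $27-8=19$.
\end{cor}

\begin{cor}
Let $M$ be a compact simply connected $3$-Sasakian $7$-manifold with a non-zero infinitesimal automorphism. Then its Einstein metric is a limit of vacua with $F\neq0$.
\end{cor}
\begin{proof}
The sphere has been treated above. In all other cases the cone has holonomy $\mathrm{Sp}(2)$, and the identity component of $G$ is that of the group of $3$-Sasakian automorphisms. Choose $X\neq0$ in the Lie algebra of a maximal torus. Its complex moment map is a non-zero torus invariant holomorphic function of weight two on the cone. The square of this function lies in $W_0$, and Corollary \ref{torus} applies.
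\end{proof}

\begin{NB}
The last corollary includes the toric $3$-Sasakian manifolds, whose second Betti numbers are unbounded (see \cite{BG}). For these spaces, other than the sphere, $G$ has rank two. Hence the duality of \cite{LM} cannot produce the solutions obtained here, and the same holds for $N(1,1)$.
\end{NB}

\end{document}
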